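# Limit values and variational formulas for percolation games without orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players move a token on the planar lattice and exchange random payoffs. One chooses the horizontal component of every step and the other the vertical component. For bounded stationary payoffs with finite range of dependence, we prove that the value of the $n$-stage game converges almost surely to a constant, and that the probability of a fixed deviation decays faster than every power of $n$. This settles the existence of the limit value for the game of Sepúlveda and Ziliotto. The limit is a uniform value and is given by two variational formulas. These results follow from a criterion that applies to arbitrary moves in dimension $d\ge2$. Finally, we show that some condition on the moves is needed: there is a game on $\mathbb Z^3$, with finite range of dependence, whose values do not converge.

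## 1. Introduction

### 1.1. The model

A percolation game in dimension $d\ge2$ is built from the following data.

(i) *The moves.* These are given by finite action sets $I,J$ and a map $q:I\times J\to\mathbb Z^d$. The vectors $q(i,j)$ generate a lattice $\mathbb L$, which we assume to have rank $d$. Put $\rho=\max|q(i,j)|$.

(ii) *The payoffs.* These form a random field $g(z,i,j)\in[-1,1]$, indexed by $\mathbb L\times I\times J$, whose law $\mathbb P$ is invariant under translations by $\mathbb L$.

(iii) *The rules.* Two players, Max and Min, know the whole field $g$. When the token is at $z$, Max chooses $i$. Min sees this and chooses $j$. She pays him $g(z,i,j)$, and the token moves to $z+q(i,j)$.

Define
$$Tf(z)=\max_{i\in I}\min_{j\in J}\{g(z,i,j)+f(z+q(i,j))\}.$$
Then $T^nf$ is the value of the $n$-stage game with terminal payoff $f$. The value per stage is $v_n=\frac1nT^n0$, and its limit, when it exists, is the *limit value*.

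The first of the following two conditions is assumed throughout. The second defines our main example.

**(Dep)** *Finite range of dependence.* There is an integer $\rho_0$ such that the payoffs at two sets of sites more than $\rho_0$ apart are independent.

**(Coo)** *Planar coordinate game.* We have $d=2$ and $q(i,j)=(i,j)$, with either $I=J=\{-1,1\}$ or $I=J=\{-1,0,1\}$.

**Remark 1.1.** In the game of Sepúlveda and Ziliotto [15], the diagonal edges carry i.i.d. Bernoulli costs. One player chooses top or bottom, and the other then chooses left or right. Up to a change of sign and an exchange of coordinates, this is (Coo) with $I=J=\{-1,1\}$. Condition (Dep) holds with $\rho_0=2$.

### 1.2. Oriented and non-oriented games

Percolation games were introduced by Garnier and Ziliotto [9] as a lattice model for the stochastic homogenization of nonconvex Hamilton–Jacobi equations. A game is *oriented* if some vector has positive inner product with every move.

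**Theorem 1.2** ([9]). *If the game is oriented and the matrices $g(z,\cdot,\cdot)$ are i.i.d., then $v_n(z)$ converges almost surely to a constant.*

In an oriented game the token crosses each slab in bounded time, which gives concentration. Davini, Saona and Ziliotto [6] carried this method to differential games. Without orientation, the token may return to the same sites throughout the game, and the argument breaks down.

González García and Vigeral [10] recently obtained limit and uniform values when there is only one player. For the game of Remark 1.1, it is shown in [15] that the infinite game with limsup average cost has a deterministic value, and this value is related to the critical point of oriented percolation. The existence of the limit value for that game is recorded as open in [10].

The Hamiltonian associated with (Coo) is $|p_1|-|p_2|$, up to a bounded term. It is neither convex nor coercive. The finite-range homogenization theorems of Armstrong and Cardaliaguet [1] and of Feldman and Souganidis [8] require coercivity and star-shaped sublevel sets. On the other hand, saddles of this type underlie the counterexamples to homogenization in slowly mixing environments [16, 8].

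### 1.3. Variational formulas and resolvents

We start from an idea of Rassoul-Agha, Seppäläinen and Yilmaz [13]. They identify the free energy of a random walk in a random potential as the infimum of the levels $\lambda$ that admit a positive stationary supersolution. Their supersolution is the resolvent $\sum_k e^{-k\lambda}Z_k$, where $Z_k$ is the partition function. They then use independence to determine which such functions can exist at the extremal level.

In [13] the limit is already known to exist, by subadditivity. A game has no subadditivity, but the resolvent has a useful substitute, $\max_{k\le L}(T^kf-k\lambda)$. It turns a large value at a single horizon into a time-independent inequality (Lemma 4.2). We apply it before any limit is known, and use independence to constrain the functions it produces.

### 1.4. Organization of the article

Section 2 states the results and some open problems. Section 3 treats the planar games, Section 4 proves the general criterion, Section 5 derives the variational formulas, and Section 6 gives the counterexample.

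## 2. Results

Let $B(z,r)=\{x\in\mathbb L:|x-z|\le r\}$ and $B_r=B(0,r)$. A sequence indexed by $n$ is *negligible* if it is $O(n^{-k})$ for every $k$. For a slope $p\in\mathbb R^d$, put
$$f_p(x)=p\cdot x,\qquad h_n(p,z)=\tfrac1n\,(T^nf_p-f_p)(z).$$
This is the value per stage of the game with tilted payoffs $g+p\cdot q$. In particular, $v_n=h_n(0,\cdot)$.

### 2.1. The limit value of the planar coordinate games

**Theorem 2.1.** *Assume* (Coo). *There is a deterministic Lipschitz function $\Lambda:\mathbb R^2\to\mathbb R$ such that*
$$\mathbb P\big(|h_n(p,0)-\Lambda(p)|>\varepsilon\big)$$
*is negligible for all $p$ and $\varepsilon>0$. In particular, almost surely, $v_n(z)\to\Lambda(0)$ for every $z$.*

No symmetry or continuity of the payoff distribution is assumed. Thus the game of Remark 1.1 has a limit value at every Bernoulli parameter.

### 2.2. A criterion for general moves

For any percolation game, define
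$$\Lambda^+(p)=\inf\{\mu:\mathbb P(h_n(p,0)\ge\mu)\text{ is negligible}\},$$
$$\Lambda^-(p)=\sup\{\mu:\mathbb P(h_n(p,0)\le\mu)\text{ is negligible}\}.$$
These are finite, and $\Lambda^-\le\Lambda^+$. Theorem 2.1 asserts that they are equal. Consider two conditions.

**(Osc)** For every Lipschitz function $f$ and $\varepsilon>0$, there is $\delta>0$ such that
$$\mathbb P\Big(\max_{z,z'\in B_{\delta n}}|T^nf(z)-T^nf(z')|>\varepsilon n\Big)\quad\text{is negligible.}$$

**(Gap)** For all $\mu<\nu$, the set $\{\Lambda^-\le\mu,\ \Lambda^+\ge\nu\}$ is bounded.

**Theorem 2.2.** *Assume* (Osc) *and* (Gap). *Then $\Lambda^-=\Lambda^+$, and this function is $\rho$-Lipschitz.*

**Proposition 2.3.** (Coo) *implies* (Osc) *and* (Gap).

Together these give Theorem 2.1.

The proof of Theorem 2.2 treats all slopes at once. We first show that if a small deviation probability fails to improve at larger scales, then there is a subsolution shaped like a cone. Next, $h_n$ converges in probability wherever $\Lambda^+$ or $\Lambda^-$ is not locally constant. Finally, we examine the outermost slope at which the two functions differ by a given amount. A cone there either produces a slope still farther out, or lets Max earn too much forever.

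**Remark 2.4.** Several ingredients have precedents. Upper and lower rates, combined with a renormalization in which one failure forces two at a smaller scale, appear in the work of Blondel, Hilário and Teixeira [4] on random walks. Flat and non-flat parts of an effective Hamiltonian are treated separately in [5, 12]. Our penalized maxima are instances of Ekeland's principle [7]. The crossing of horizontal and vertical trajectories is a theme of [15].

### 2.3. Variational formulas and the uniform value

Let $\Phi$ be the set of fields $\varphi(z)=\varphi_0(g(z+\cdot))$, where $\varphi_0$ is measurable, finite and nonnegative.

**Theorem 2.5.** *Assume that $\Lambda^-=\Lambda^+=\Lambda$, as is the case under* (Coo).

(a) *For every $p$,*
$$\Lambda(p)=\inf_{\varphi\in\Phi}\ \operatorname*{ess\,sup}\big\{T(f_p+\varphi)(0)-\varphi(0)\big\},\tag{Var1}$$
$$\Lambda(p)=\sup_{\varphi\in\Phi}\ \operatorname*{ess\,inf}\big\{T(f_p-\varphi)(0)+\varphi(0)\big\}.\tag{Var2}$$

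(b) *Almost surely, from every initial site, each player has a single strategy that guarantees the average payoff $\Lambda(0)$ over the first $n$ stages, up to an error that tends to zero uniformly in the opponent's strategy.*

Formula (Var1) is the two-player counterpart of (qVar2) in [13]. By part (b), the infinite games with limsup and liminf average payoff both have value $\Lambda(0)$. The value studied in [15] therefore equals the limit value.

### 2.4. A game without a limit value

**Theorem 2.6.** *There is a percolation game on $\mathbb Z^3$ satisfying* (Dep) *such that, with positive probability,*
$$\liminf_{n\to\infty}v_n(0)=-1\quad\text{and}\quad\limsup_{n\to\infty}v_n(0)=1.$$
*Every nonzero move of this game has positive inner product with $(1,0,1)$.*

### 2.5. Additional remarks and open problems

The payoff matrices in Theorem 2.6 are not independent. Whether $v_n$ converges for arbitrary moves and i.i.d. matrices is not decided here. The limit would in general be random, as the game with $q\equiv0$ shows.

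Proposition 2.3 is the only place where planarity is used. It would be natural to verify (Osc) and (Gap) when the players share three or more coordinates.

Our argument gives no rate for the convergence of $\mathbb E[v_n(0)]$. We also do not know when (Var1) has a minimizer.

## 3. The planar coordinate games

Assume (Coo) in this section. Write $G(\pi)$ for the total payoff along a path $\pi$, and put $\bar g(e)=\mathbb E[g(0,e_1,e_2)]$ for $e=(e_1,e_2)\in\{-1,1\}^2$.

**Lemma 3.1.** *For every $\varepsilon>0$ there is $\delta>0$ such that the following holds outside an event of probability $O(e^{-cn})$, for some $c>0$. If a path $\pi$ starts in $B_n$, has $m\le n$ steps, and all but at most $\delta n$ of them equal a given $e\in\{-1,1\}^2$, then $|G(\pi)-m\bar g(e)|\le\varepsilon n$.*

*Proof.* Fix such a path, and suppose for definiteness that $e_1=1$. Keep the steps that equal $e$ and increase the running maximum of the abscissa. The number of rightward steps that do not increase this maximum is at most the number of leftward steps. So at most $2\delta n$ steps are discarded.

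The remaining steps start at distinct abscissae. Sorting them modulo $\rho_0+1$ splits their payoffs into $\rho_0+1$ families of independent variables with mean $\bar g(e)$. If $\delta<\varepsilon/8$, Hoeffding's inequality bounds the probability of failure for this path by $Ce^{-c_0\varepsilon^2n}$, with $c_0$ independent of $\delta$.

There are at most $Cn^3\sum_{k\le\delta n}\binom nk9^k$ paths. A union bound finishes the proof when $\delta$ is small. ∎

*Proof of Proposition 2.3 (Condition (Osc)).* Let $f$ be Lipschitz and put $V_k=T^kf$. Since $T$ is nonexpansive in the supremum norm,
$$\|V_k-V_{k'}\|_\infty\le C|k-k'|.\tag{3.1}$$
Take $z=(x_0,y_0)$ and $z'=(x',y')$ in $B_n$ with $|z-z'|\le\ell$, where $\ell$ is a positive integer and $7\ell\le\delta n$. Work on the event of Lemma 3.1. We construct two plays that either meet or are both nearly diagonal.

From $z'$, let Max always go right, or always go left, while Min replies optimally for the $n$-stage game with terminal payoff $f$. The two trajectories form the graph of a $1$-Lipschitz function $\gamma$ on $[x'-n,x'+n]\cap\mathbb Z$. If $\gamma_x$ denotes the trajectory from $z'$ to abscissa $x$, then
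$$V_n(z')\ge G(\gamma_x)+V_{n-|x-x'|}(x,\gamma(x)).\tag{3.2}$$

From $z$, let Max play optimally while Min chases this graph. Write $(x_k,y_k)$ for the position and $D_k=y_k-\gamma(x_k)$ for the gap. Then $|D_0|\le2\ell$, and by symmetry of the argument we may suppose that $D_0\ge0$. Min closes the gap if one of her actions does so, and plays $-1$ otherwise. Stop at the first time $m$ with $D_m=0$, or at $m=n-\ell$ if that comes first. The resulting path $\pi$ satisfies
$$V_n(z)\le G(\pi)+V_{n-m}(x_m,y_m).\tag{3.3}$$

The action $-1$ lowers the gap by $0$, $1$ or $2$. It could make the gap negative only if $D_k=1$. When $J=\{-1,1\}$, the gap is even, so this does not occur. When $J=\{-1,0,1\}$, the action $0$ would then close the gap. Thus $D_k$ is nonnegative and nonincreasing, and it decreases at most $2\ell$ times.

At every other stage, $\gamma(x_{k+1})=\gamma(x_k)-1$. Hence $\gamma(x_m)-\gamma(x_0)\le-m+4\ell$. Put $m'=|x_m-x'|$. Since $\gamma$ is $1$-Lipschitz,
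$$m-5\ell\le m'\le m+\ell,\qquad \gamma(x_m)-\gamma(x')\le-m'+6\ell.$$
Choose $a\in\{-1,1\}$ with $a(x_m-x')=m'$. Then $a(x_m-x_0)\ge m-6\ell$. So all but at most $7\ell$ steps of each of $\pi$ and $\gamma_{x_m}$ equal $(a,-1)$. By Lemma 3.1,
$$G(\pi)-G(\gamma_{x_m})\le2\varepsilon n+5\ell.$$

It remains to compare the last terms of (3.2) and (3.3), with $x=x_m$. If $D_m=0$, the endpoints coincide and the horizons differ by at most $5\ell$. Otherwise both horizons are at most $6\ell$ and the endpoints are within $2\ell$ of each other. In both cases (3.1) bounds the difference by $C\ell$. Thus $V_n(z)-V_n(z')\le2\varepsilon n+C\ell$, which gives (Osc). ∎

*Proof of Proposition 2.3 (Condition (Gap)).* Put $H(p)=|p_1|-|p_2|$. Since $|h_n(p,z)-H(p)|\le1$, the function $H$ is bounded on the set in (Gap). It therefore suffices to show that $\Lambda^+(p)-\Lambda^-(p)\to0$ as $\min(|p_1|,|p_2|)\to\infty$.

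Take $\varepsilon,\delta$ as in Lemma 3.1, suppose that $|p_1|,|p_2|\ge2/\delta$, and put $e=(\operatorname{sgn}p_1,-\operatorname{sgn}p_2)$. Let Max always play $e_1$. If Min departs from $e_2$ at $k$ stages, the tilt contributes at least $nH(p)+k|p_2|$. If $k\le\delta n$, Lemma 3.1 applies. If $k>\delta n$, then $k|p_2|\ge2n$. It follows that
$$\Lambda^-(p)\ge H(p)+\bar g(e)-\varepsilon.$$
Letting Min always play $e_2$ gives $\Lambda^+(p)\le H(p)+\bar g(e)+\varepsilon$ in the same way. ∎

## 4. The criterion for general moves

Assume (Osc) and (Gap). The scales $r,\ell,L,n,N$ are positive integers. Constants $C,c$ may depend on the game and on upper bounds for the slopes and levels under discussion. For a compact set $S$ of slopes and a finite set $Y$ of sites, put
$$h_n(S,Y)=\max_{p\in S,\,y\in Y}h_n(p,y).$$

We use four elementary facts.

- **(F1)** $h_n(\cdot,z)$ is $\rho$-Lipschitz. Hence so are $\Lambda^\pm$.
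- **(F2)** $T^nf(z)$ depends only on the payoffs and the values of $f$ in $B(z,\rho n)$. The field $h_n(p,\cdot)$ is stationary.
- **(F3)** If $\max_S\Lambda^+<\mu$, then $\mathbb P(h_n(S,B_{n^k})\ge\mu)$ is negligible for every $k$. This follows from (F1) and a union bound.
- **(F4)** For $1\le a\le R$, the ball $B_R$ has an *$a$-net*: a set of at most $C(R/a)^d$ sites whose balls of radius $a$ cover it.

The order of the moves within a stage plays no role in this section. Every statement therefore has a *dual*, obtained by replacing $T$ with $f\mapsto-T(-f)$. This exchanges the players, replaces $\Lambda^\pm(p)$ with $-\Lambda^\mp(-p)$, and preserves (Osc) and (Gap).

### 4.1. Subsolutions and the resolvent

Call $w:\mathbb L\to\mathbb R$ a *subsolution of level $\nu$ and depth $D$ around $z$* if
$$Tw(x)\ge w(x)+\nu\quad\text{whenever }|x-z|\le D\text{ and }w(x)\ge-D.$$

**Lemma 4.1.** *Let $w$ be such a subsolution. Suppose that $|x-z|+\rho r\le D$ and $w(x)\ge(1+|\nu|)r-D$. Then $T^rw(x)\ge w(x)+r\nu$. If, in addition,*
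$$w(y)\le w(x)+p\cdot(y-x)+\eta r\quad\text{on }B(x,\rho r),$$
*then $h_r(p,x)\ge\nu-\eta$.*

*Proof.* Wherever $Tw\ge w+\nu$, Max can ensure that the payoff plus the increment of $w$ is at least $\nu$. In doing so, he lowers $w$ by at most $1+|\nu|$. He can therefore continue for $r$ stages, which proves the first claim. The second follows from (F2) and the monotonicity of $T$. ∎

**Lemma 4.2.** *Suppose that $h_L(p,B_L)\ge\nu+\varepsilon$, where $\varepsilon>0$, and let $0<\eta\le1$. Then there are a site $z$ with $|z|\le CL/\eta$ and a subsolution $w$ of level $\nu$ and depth $c\varepsilon L$ around $z$ such that*
$$w(z)=0,\qquad w(x)\le p\cdot(x-z)+\eta|x-z|\quad\text{for all }x.\tag{4.1}$$

*Proof.* Put
$$W=\max_{0\le k\le L}(T^kf_p-k\nu),\qquad\varphi=W-f_p.$$
Then $0\le\varphi\le CL$. By monotonicity,
$$TW\ge\nu+\max_{1\le k\le L+1}(T^kf_p-k\nu).$$
So $TW\ge W+\nu$ wherever $\varphi>0$.

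There is $z_0\in B_L$ with $\varphi(z_0)\ge\varepsilon L$. Let $z$ maximize $\varphi-\eta|\cdot-z_0|$. Then $|z-z_0|\le CL/\eta$, $\varphi(z)\ge\varepsilon L$, and $w=W-W(z)$ satisfies (4.1). Finally, let $D=\varepsilon L/(2+|p|)$. If $|x-z|\le D$ and $w(x)\ge-D$, then $\varphi(x)\ge\varepsilon L-(1+|p|)D>0$. ∎

### 4.2. Renormalization and cones

For a compact convex set $K$ of slopes, put $\Gamma_K(x)=\min_{p\in K}p\cdot x$. Let $\mathcal C(K,\nu,\ell,n)$ be the event that some subsolution $w$ of level $\nu$ and depth $n^2\ell$ around $0$ satisfies
$$\max_{B_\ell}w\ge0,\qquad w\le\Gamma_K+\ell\ \text{ on }B_{n\ell}.$$
This is a semialgebraic condition on finitely many payoffs, so it is measurable. It becomes weaker when $n$ or $\nu$ decreases.

Let $n$ be large and put $t=\lfloor n\ell/(2\rho)\rfloor$. By Lemma 4.1, on this event,
$$\max_{B_\ell}T^t\Gamma_K\ge t\nu-\ell,\qquad\text{and hence}\qquad h_t(p,B_\ell)\ge\nu-C/n\ \text{ for }p\in K.\tag{4.2}$$

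In this subsection, $S$ is the closed ball of slopes with centre $\xi$ and radius $s>0$. The threshold for "large $n$" depends only on the game and on a bound for $|\xi|+s+|\mu|$.

**Lemma 4.3.** *Let $n$ be large and $L\ge n^8r$. Call a site $y$ a defect if $h_r(S,y)\ge\mu$. If $h_L(S,B_L)\ge\mu+2/n$, then there is a defect $z$ with $|z|\le Cn^2L$ for which one of the following holds.*

(a) *There is a defect $y$ with $nr<|y-z|\le n^7r$.*

(b) *The translate of $\mathcal C(S,\mu,n^3r,n)$ to any site of $B(z,r)$ occurs.*

*Proof.* Apply Lemma 4.2 to a maximizing $p\in S$, with $\nu=\mu+1/n$, $\varepsilon=1/n$ and $\eta=n^{-2}$. The resulting $w$ has depth at least $cn^7r$. By Lemma 4.1, $h_r(p,z)\ge\nu-\rho\eta\ge\mu$, so $z$ is a defect.

Suppose that (a) fails, and translate so that $z=0$. Fix a site $y$ with $|y|\le2n^4r$. Put $a=n^2r$ and
$$\psi(x)=(a^2+|x-y|^2)^{1/2},\qquad\Psi=w-f_\xi-(s+2\eta)\psi.$$
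By (4.1), $\Psi(x)\le-\eta|x|+Cn^4r$, while $\Psi(0)\ge-Cn^4r$. So $\Psi$ has a maximizer $x^*$, and $|x^*|+|w(x^*)|\le Cn^6r$.

We have $|\nabla\psi|\le1$ and $\|\nabla^2\psi\|\le1/a=\eta/r$. Maximality therefore gives
$$w(x)\le w(x^*)+p^*\cdot(x-x^*)+C\eta r\quad\text{on }B(x^*,\rho r),$$
where $p^*=\xi+s\nabla\psi(x^*)\in S$. By Lemma 4.1, $x^*$ is a defect. Since (a) fails, $|x^*|\le nr$. Consequently,
$$w(y)-\xi\cdot y-Ca\le\Psi(y)\le\Psi(x^*)\le Cnr-s|y|.$$
As $\Gamma_S(y)=\xi\cdot y-s|y|$, we have shown that $w\le\Gamma_S+Cn^2r$ on $B_{2n^4r}$. Moving the centre by at most $r$ adds an error of at most $Cr$. This gives (b). ∎

**Proposition 4.4.** *Let $A\ge100d$, let $n_0$ be large, and suppose that*
$$\mathbb P(h_{r_0}(S,B_{r_0})\ge\mu)\le n_0^{-A}.$$
*Then one of the following holds.*

(i) *There are $n\ge n_0$ and $\ell\ge r_0$ with $\mathbb P(\mathcal C(S,\mu,\ell,n))\ge n^{-2A}$.*

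(ii) *As $L\to\infty$, $\ \mathbb P(h_L(S,B_L)\ge\mu+4/n_0)=O(L^{-A/100})$.*

*Proof.* Suppose that (i) fails. Define
$$n_{j+1}=\lfloor n_j^{3/2}\rfloor,\qquad r_{j+1}=n_j^8r_j,\qquad\mu_0=\mu,\qquad\mu_{j+1}=\mu_j+2/n_j,$$
and put $\pi_j=\mathbb P(h_{r_j}(S,B_{r_j})\ge\mu_j)$. Note that $\mu_j\le\mu+4/n_0$.

We show by induction that $\pi_j\le n_j^{-A}$. Write $n=n_j$ and $r=r_j$, and apply Lemma 4.3 at level $\mu_j$ with $L=r_{j+1}$. All the sites concerned lie in $B_{n^{11}r}$, which has an $r$-net of at most $n^{12d}$ points. In case (a), two balls of the net, with centres at least $(n-2)r$ apart, contain defects. These two events are independent by (F2) and (Dep). Therefore
$$\pi_{j+1}\le n^{24d}\pi_j^2+n^{12d}n^{-2A}\le n^{-3A/2}\le n_{j+1}^{-A}.$$

Now let $r_{j+1}\le L\le r_{j+2}$, so that $L\le n^{20}r$. On $\{h_L(S,B_L)\ge\mu_{j+1}\}$, Lemma 4.3 gives a defect in $B_{Cn^{22}r}$. This has probability at most $n^{23d-A}\le n^{-A/2}$.

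Finally, $n_{i+1}\ge n_i^{4/3}$ gives $\prod_{i<j}n_i\le n^3$. Hence $L\le r_0n^{44}$, and (ii) follows. ∎

**Corollary 4.5.** *Suppose that $\liminf_L\mathbb P(h_L(\xi,B_L)\ge\mu)=0$ and $\mu+\rho s\le\nu<\Lambda^+(\xi)$. Then there are $A<\infty$ and sequences $n_k,\ell_k\to\infty$ with*
$$\mathbb P(\mathcal C(S,\nu,\ell_k,n_k))\ge n_k^{-A}.\tag{4.3}$$
*Moreover, $\Lambda^+\ge\Lambda^+(\xi)$ on $S$.*

*Proof.* Fix $\nu'\in(\nu,\Lambda^+(\xi))$. Choose $A'\ge100d$ such that $\mathbb P(h_L(\xi,0)\ge\nu')$ is not $O(L^{-A'/100})$. By (F1), the hypothesis of Proposition 4.4 holds at level $\nu$, with exponent $A'$, for each $n_0$ and arbitrarily large $r_0$. Alternative (ii) is impossible once $4/n_0<\nu'-\nu$. This gives (4.3) with $A=2A'$.

By (4.2), (4.3) and (F3), we have $\Lambda^+\ge\nu$ on $S$. Now let $\nu\uparrow\Lambda^+(\xi)$. ∎

### 4.3. Convergence in probability at non-flat slopes

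**Proposition 4.6.** *If $\Lambda^+$ is not constant in any neighbourhood of $p$, then, for every $M$,*
$$\max_{z\in B_{Mr}}|h_r(p,z)-\Lambda^+(p)|\to0\quad\text{in probability as }r\to\infty.$$
*The same statement holds for $\Lambda^-$.*

*Proof.* By duality, we consider only $\Lambda^+$. By (Osc) and (F4), it suffices to prove convergence at $z=0$. By (F1), the set of slopes at which it holds is closed.

*Step 1: reduction.* Arbitrarily near $p$ there are $p_0,p_1$ with $\Lambda^+(p_1)>\Lambda^+(p_0)$. Put $u=|p_1-p_0|$. Take a smooth function $\chi$ with
$$\chi(0)=0,\qquad\chi'>0,\qquad\chi(u)<\Lambda^+(p_1)-\Lambda^+(p_0),\qquad\chi(2u)>2\rho u.$$
Then $\Lambda^+-\chi(|\cdot-p_0|)$ has a local maximum within $2u$ of $p_0$, at a point other than $p_0$.

We may thus assume that a quadratic polynomial with nonzero gradient touches $\Lambda^+$ from above at $p$. Put $\mu=\Lambda^+(p)$. Increasing the quadratic term and completing the square, we find $\xi$, $s>0$, $c_1>0$ and a unit vector $e$ such that $p=\xi+se$ and
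$$\Lambda^+(p')\le\mu-c_1(s-|p'-\xi|)\quad\text{for }|p'-\xi|\le s.\tag{4.4}$$
In particular, $p$ is not a local minimum of $\Lambda^+$.

Suppose that $h_r(p,0)$ does not converge to $\mu$ in probability. Upward deviations have vanishing probability by the definition of $\Lambda^+$. So, by (Osc), there are $\theta,\delta\in(0,1)$ such that
$$\mathbb P(h_r(p,B_{\delta r})\ge\mu-\theta)\le1-\theta\tag{4.5}$$
along a sequence $r\to\infty$. Constants may now also depend on $s,c_1,\theta,\delta$.

*Step 2: a large value propagates along a line.* Fix a large $N$, and then take $r$ large in the sequence. Put $\eta=N^{-4}$, $L=N^7r$ and $k=\lfloor\sqrt r\rfloor$. Let $S'$ be the closed ball with centre $\xi$ and radius $s-\eta$. Define
$$E=\{h_L(p,B_L)\ge\mu-N^{-5}\},\qquad F=\{h_k(S',B_{r^2})<\mu-c_1\eta/2\}.$$
By (4.4) and (F3), $\mathbb P(F)\to1$ as $r\to\infty$.

Work on $E\cap F$. Lemma 4.2 gives a site $z$ with $|z|\le CN^{11}r$ and a subsolution $w$ of level $\mu-2N^{-5}$ and depth $cN^2r$. Translate so that $z=0$. Then $\varphi=w-f_p$ satisfies $\varphi(x)\le\eta|x|$.

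Put $a=r^{3/4}$. For $r\le t\le Nr$, let $x_t$ maximize
$$\Psi(x)=\varphi(x)+s\,e\cdot x-(s-\eta)(a^2+|x|^2)^{1/2}$$
over $B_t$. Then $\Psi(x_t)\ge-sa$. In particular, $w(x_t)\ge-CNr$, so Lemma 4.1 applies at $x_t$ with any horizon up to $r$.

If $|x_t|\le t-a$, then $B(x_t,\rho k)\subset B_t$. As in Lemma 4.3, Taylor's formula and Lemma 4.1 give
$$h_k(S',x_t)\ge\mu-2N^{-5}-Ck/a,$$
which contradicts $F$. Hence $t-a<|x_t|\le t$.

The inequality $\Psi(x_t)\ge-sa$ also gives
$$0\le s(|x_t|-e\cdot x_t)\le\varphi(x_t)+\eta t+sa\le2\eta t+sa.$$
Since $\big|x_t-|x_t|e\big|^2=2|x_t|(|x_t|-e\cdot x_t)$, we obtain, for large $r$,
$$|x_t-te|\le Cr/N,\qquad\varphi(x_t)\ge-CN^{-3}r.$$
Also, $\varphi\le CN^{-3}r$ on $B(x_t,\rho r)$. Lemma 4.1 now yields $h_r(p,x_t)\ge\mu-\theta$.

Undo the translation. The site $z$ lies within $\delta r/3$ of one of $CN^{11d}$ net points $z'$. Put $b=2\rho+3$, and let $y_i$ be a site nearest to $z'+ibre$. We have shown that
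$$h_r(p,B(y_i,\delta r))\ge\mu-\theta\quad\text{for }1\le i\le N/b.$$
For fixed $z'$, these events are independent. By (4.5),
$$\mathbb P(E)\le CN^{11d}(1-\theta)^{\lfloor N/b\rfloor}+o(1)\quad\text{as }r\to\infty.\tag{4.6}$$

*Step 3: contradiction.* Apply Proposition 4.4 to the ball with centre $p$ and radius $N^{-5}/(2\rho)$, at level $\mu'=\mu-N^{-6}$, with $A=100d$, $n_0=N^7$ and $r_0=L$. Its hypothesis holds by (F1) and (4.6), when $N$ and then $r$ are large.

By (4.4), this ball contains a slope $p'$ with $\Lambda^+(p')\le\mu-cN^{-5}$. Alternative (i) and (4.2) would give, for some $t\ge r_0$,
$$\mathbb P(h_t(p',B_t)\ge\mu'-CN^{-7})\ge t^{-2A}.$$
For large $r_0$, this contradicts (F3).

So (ii) holds, and $\mathbb P(h_L(p,B_L)\ge\mu-N^{-6}/2)\to0$ as $L\to\infty$. By Corollary 4.5, $p$ is a local minimum of $\Lambda^+$. This contradicts (4.4). ∎

### 4.4. Enlarging a cone

Call a compact convex set $K$ a *$\nu$-source* if, for every $N$, the sequence $\ell\mapsto\mathbb P(\mathcal C(K,\nu,\ell,N))$ is not negligible. By (4.2) and (F3),
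$$\Lambda^+\ge\nu\ \text{ on every $\nu$-source}.\tag{4.7}$$

**Lemma 4.7.** *Suppose that the ball $S$ satisfies* (4.3). *Let $\mu<\nu$, and let $Z$ be a compact subset of $\partial\{\Lambda^-\le\mu\}$. Then there is a $\nu$-source $K\supset S$ with $\partial K\cap Z=\emptyset$.*

*Proof.* Put $\theta=\min(1,(\nu-\mu)/2)$ and $\delta=\theta/(2\rho)$. Start with $K_0=S$. As long as $\partial K_j$ meets $Z$, choose $p_j\in\partial K_j\cap Z$, and let $K_{j+1}$ be the convex hull of $K_j$ and the closed $\delta$-ball around $p_j$. The points $p_j$ are $\delta$-separated, so the process stops at some $K=K_m$. We show that $K$ is a $\nu$-source.

*Step 1: clean annuli.* Put
$$Y_i=\{x\in\mathbb L:2^i\le|x|\le2^{i+1}\},\qquad r_i=\lfloor2^i/(4\rho)\rfloor.$$
Call $i$ *clean* if $h_{r_i}(p_j,Y_i)<\nu-\theta$ for all $j<m$. By Proposition 4.6, the probability of this tends to $1$ as $i\to\infty$. The event depends only on the payoffs at sites with $\frac34 2^i\le|x|\le\frac94 2^i$.

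Fix $N$, and choose $b$ with $2^{b-2m}\ge 2N$. Take $(n,\ell)=(n_k,\ell_k)$ from (4.3), with $k$ large. Among the indices with $\sqrt n\,\ell\le2^i\le n\ell/2$, form at least $c(\log n)/b$ blocks of $b$ consecutive indices, leaving one unused index between blocks.

The events that the blocks are entirely clean are independent, and each has probability $1-o(1)$ as $k\to\infty$. So the probability that no block is clean is eventually below $n^{-A}/2$. Thus there is a block $\{i_0,\dots,i_0+b-1\}$ such that, with probability at least $n^{-A-1}$, it is clean and $\mathcal C(S,\nu,\ell,n)$ occurs. Work on this event, and let $w$ be the corresponding subsolution.

*Step 2: improving the cone.* We claim that, for $0\le j\le m$,
$$w\le\Gamma_{K_j}+\lambda\ \text{ on }B_R,\qquad\text{where }\lambda=2^{i_0+j},\ R=2^{i_0+b-j}.\tag{4.8}$$
This holds for $j=0$. Assume it for some $j<m$, and put $\varphi=w-f_{p_j}$, so that $\varphi\le\lambda$ on $B_R$. Since $\Gamma_{K_{j+1}}=\min(\Gamma_{K_j},f_{p_j}-\delta|\cdot|)$, it suffices to prove that
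$$\varphi(y)\le2\lambda-\delta|y|\quad\text{on }B_{R/2}.$$

Suppose that this fails at $y$. Then $|y|>2\lambda$. Let $x^*$ maximize $\varphi-2\delta|\cdot-y|$ over $B_R$. We have
$$2\delta|x^*-y|\le\varphi(x^*)-\varphi(y)<\delta|y|,$$
so $\lambda<|x^*|<3R/4$. Hence $x^*\in Y_i$ for a clean $i$, and $B(x^*,\rho r_i)\subset B_R$.

On this ball, $\varphi\le\varphi(x^*)+\theta r_i$. Also, $w(x^*)\ge-Cn\ell$, while the depth is $n^2\ell$. Lemma 4.1 gives $h_{r_i}(p_j,x^*)\ge\nu-\theta$, which is a contradiction. This proves (4.8).

Taking $j=m$ shows that $\mathcal C(K,\nu,\ell',N)$ occurs, where $\ell'=2^{i_0+m}\ge\sqrt n$. Its probability is therefore at least $(\ell')^{-2A-2}$, and $\ell'\to\infty$ with $k$. ∎

**Lemma 4.8.** *Let $K$ be a $\nu$-source with $\xi$ in its interior. Suppose that $\mu<\nu$ and $\Lambda^->\mu$ on $\partial K$. Then*
$$\mathbb P\Big(\liminf_{L\to\infty}h_L(\xi,0)>\mu\Big)>0.$$

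*Proof.* Choose $\varepsilon>0$ with $\mu+4\varepsilon<\min(\nu,\min_{\partial K}\Lambda^-)$. Convex bodies whose support functions are smooth away from the origin are dense in the Hausdorff metric [14, Section 3.4]. We can thus choose such a body $K'\subset K$, containing $\xi$, with $\Lambda^->\mu+4\varepsilon$ on $\partial K'$. The function $\Gamma=\Gamma_{K'}$ satisfies
$$\Gamma_K\le\Gamma\le f_\xi,\qquad\nabla\Gamma(x)\in\partial K',\qquad\|\nabla^2\Gamma(x)\|\le C/|x|\quad(x\ne0).$$

Fix a large $N$. Put $t=\lfloor N\ell/(2\rho)\rfloor$. Let $k(x)=t$ for $|x|\le\ell$, and $k(x)=\lfloor|x|^{1/2}\rfloor$ otherwise. Let $F_\ell$ be the event that both of the following hold:

- $T^t\Gamma$ oscillates by at most $\varepsilon t$ on $B_\ell$;
- $h_{k(x)}(\nabla\Gamma(x),x)>\mu+3\varepsilon$ for every $|x|>\ell$.

By (Osc) and the dual of (F3), the sequence $\mathbb P(F_\ell^c)$ is negligible. So $F_\ell\cap\mathcal C(K,\nu,\ell,N)$ has positive probability for arbitrarily large $\ell$.

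On this event, we claim that
$$T^{k(x)}\Gamma(x)\ge\Gamma(x)+(\mu+2\varepsilon)k(x)\quad\text{for every }x.\tag{4.9}$$
For $|x|\le\ell$, (4.2) gives $T^t\Gamma(x)\ge(\nu-\varepsilon)t-\ell$, which suffices when $N$ is large. For $|x|>\ell$, the function $\Gamma$ differs from its tangent plane at $x$ by at most $C$ on $B(x,\rho k(x))$. Hence $T^{k(x)}\Gamma(x)\ge\Gamma(x)+(\mu+3\varepsilon)k(x)-C$, which suffices when $\ell$ is large.

Let Max play in blocks. A block that starts at $x$ lasts $k(x)$ stages, and in it he secures (4.9). Starting from $0$, the block that is unfinished at time $L$ has at most $t+\sqrt{\rho L}$ stages. Therefore
$$T^Lf_\xi(0)\ge T^L\Gamma(0)\ge(\mu+2\varepsilon)L-o(L).\qquad∎$$

### 4.5. Equality of the upper and lower values

*Proof of Theorem 2.2.* Suppose that $\Lambda^-\ne\Lambda^+$. Then there are $\mu_1<\mu_2$ such that $\mathcal G_{\mu_2}$ is nonempty, where
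$$\mathcal G_\nu=\{\Lambda^-\le\mu_1,\ \Lambda^+\ge\nu\}.$$
By (Gap), $\mathcal G_\nu$ is compact for $\nu>\mu_1$. Let $\xi$ be a point of $\mathcal G_{\mu_2}$ of maximal norm. It belongs to $\partial\{\Lambda^-\le\mu_1\}$ or to $\partial\{\Lambda^+\ge\mu_2\}$. By duality, we may assume the former. Proposition 4.6 gives
$$\max_{z\in B_L}|h_L(\xi,z)-\mu_1|\to0\quad\text{in probability}.\tag{4.10}$$

Let $S$ be the closed ball with centre $\xi$ and radius $s=(\mu_2-\mu_1)/(3\rho)$. Take $\nu$ with $(\mu_1+\mu_2)/2\le\nu<\mu_2$. By (4.10) and Corollary 4.5, $S$ satisfies (4.3).

Apply Lemma 4.7 with $Z=\mathcal G_\nu\cap\partial\{\Lambda^-\le\mu_1\}$ to obtain a $\nu$-source $K\supset S$. By (4.7), $\partial K$ misses the whole of $\partial\{\Lambda^-\le\mu_1\}$. Since $d\ge2$, the set $\partial K$ is connected. So either $\Lambda^->\mu_1$ on all of $\partial K$, or $\Lambda^-\le\mu_1$ on all of it.

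The first case contradicts (4.10), by Lemma 4.8. Hence $\partial K\subset\mathcal G_\nu$, and $\mathcal G_\nu$ contains a point of norm at least $|\xi|+s$. Let $\nu\uparrow\mu_2$. By compactness, $\mathcal G_{\mu_2}$ also contains such a point, contrary to the choice of $\xi$. ∎

## 5. Variational formulas and the uniform value

*Proof of Theorem 2.5.* Fix $p$. By a union bound and the Borel–Cantelli lemma, almost surely,
$$\max_{x\in B_{k^3}}|h_k(p,x)-\Lambda(p)|\to0.$$
Let Min play optimally in consecutive tilted games of lengths $1,2,3,\dots$. From an initial site $z$, the $k$th game starts in $B(z,\rho k^2)$. The game that is unfinished at time $n$ has $O(\sqrt n)$ stages. So the tilted payoff of the first $n$ stages is at most $n\Lambda(p)+o(n)$, whatever Max does. Max has the corresponding strategy. With $p=0$, this proves (b).

For (a), take $\lambda>\Lambda(p)$ and define
$$U_0=f_p,\qquad U_{k+1}=\max(f_p,TU_k-\lambda).$$
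Then $U_k-f_p$ is the value of the game with payoffs $g+p\cdot q-\lambda$ in which Max may stop at any time up to $k$. It increases with $k$, and the strategy above bounds it at each site. Its limit $\varphi$ belongs to $\Phi$ and satisfies
$$T(f_p+\varphi)\le f_p+\varphi+\lambda.\tag{5.1}$$
So the infimum in (Var1) is at most $\Lambda(p)$.

Conversely, suppose that the essential supremum in (Var1) is at most $\lambda$ for some $\varphi\in\Phi$. By stationarity, (5.1) holds at all sites almost surely. Then
$$T^nf_p(0)\le T^n(f_p+\varphi)(0)\le\varphi(0)+n\lambda,$$
and so $\Lambda(p)\le\lambda$. This proves (Var1). Formula (Var2) is its dual. ∎

## 6. A game without a limit value

As in [16], long structures favouring the two players compete at every scale. Here they are supplied by critical percolation.

Consider oriented site percolation on $\mathbb Z^2$ with steps $(1,a)$, $|a|\le R$. Comparing blocks of sites with the nearest-neighbour model shows that its critical density $p_c$ tends to $0$ as $R\to\infty$. Fix $R$ with $p_c<1/3$. We use the theorem that, at density $p_c$, there is almost surely no infinite open oriented path ([2, 3]; see [11] for general sets of steps).

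Let $\pi(n)$ be the probability, at density $p_c$ and given that the origin is open, that an open path of $n$ steps starts there. Then
$$\pi(n)\ge1/(2Rn+1).\tag{6.1}$$
Otherwise the expected number of sites reached in $n$ steps would be below $1$. This would persist at a slightly larger density, where a branching comparison would give extinction.

*Proof of Theorem 2.6.*

*Step 1: the environment.* Write sites as $(x,t)\in\mathbb Z^2\times\mathbb Z$. Let $\beta(x,t)$ be i.i.d. Bernoulli variables of mean $1/4$. Consider the two conditions
$$\beta(x,t)=1,\qquad\beta(x,t-1)=\dots=\beta(x,t-8)=0.$$
A site is a *road site* if at least one of them holds, and an *exit* if both hold. Any nine consecutive sites of a vertical line include a road site. Exits on a line are at least nine apart. Road sites have density $1/4+(3/4)^9<1/3$.

Colour the remaining sites red, blue or grey independently, so that red and blue each have overall density $p_c$. In each horizontal layer, the red sites form a critical Bernoulli configuration, and so do the blue sites. Layers at least nine apart are independent. The *length* of a red or blue site is the number of steps in the longest oriented path of its colour that starts there and stays in its layer. All lengths are finite.

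*Step 2: an auxiliary game.* In this game the allowed moves depend on the environment.

- At a road site $z$, the payoff is $0$ and the token goes to the next road site above. If $z$ is an exit and $z+(1,0,0)$ is red, Max may go to that site instead. If it is blue, Min may do so.
- At a red site, Max moves to a red successor in the layer and receives $1$. If there is none, the token stays, with payoff $-1$.
- At a blue site, the same rule applies with the players and signs exchanged.
- At a grey site, the token stays, with payoff $0$.

*Step 3: realization as a percolation game.* Let $J$ consist of $0$, the vectors $(1,a,0)$ with $|a|\le R$, and the vectors $(0,0,b)$ with $1\le b\le9$. Let $I$ be the set of nonempty subsets of $J$. Put $q(i,j)=j$ if $j\in i$, and $q(i,j)=0$ otherwise.

At a site where Min chooses in the auxiliary game, call $i$ *legal* if it is the set of allowed moves. At other sites, call $i$ legal if it consists of one allowed move. The payoff is $-1$ if $i$ is illegal, it is $1$ if $i$ is legal and $j\notin i$, and it is the auxiliary payoff otherwise. This field is stationary and satisfies (Dep).

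Min can answer an illegal action with $j=0$. Thus any breach of the auxiliary rules can be made to leave the token in place and give the offender the worst possible stage payoff. Each player can follow an optimal auxiliary strategy while ignoring such stages. Hence the two games have the same values $v_n$.

*Step 4: oscillation.* Let $z_0,z_1,\dots$ be the road sites on the nonnegative vertical axis. A player who takes a fixed exit receives the worst possible payoff at all but boundedly many stages. So $v_n(z_0)-v_n(z_1)\to0$. By ergodicity of the vertical shift, $\limsup v_n(z_0)$ is almost surely a constant $\alpha$. By colour symmetry, $\liminf v_n(z_0)=-\alpha$.

Fix an integer $b\ge2$. By (6.1), there is $c_b>0$ such that $\pi(n)\ge c_b\,\pi(n/b)$ for infinitely many powers $n$ of $b$. Take such an $n$.

The colours and lengths at the sites next to successive exits are i.i.d., and independent of the heights of the exits. Consider the first exit that leads to a red or blue site of length at least $n/b$. Exits have positive density. So, by (6.1), this exit has height at most $n/b$ with probability bounded away from zero. Independently, with probability at least $c_b/2$, it leads to a red site of length at least $n$.

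On this event, Max waits for that exit and takes it. If Min leaves the road earlier, she reaches a blue dead end within $2n/b+1$ stages from the start. In either case,
$$v_n(z_0)\ge1-4/b-O(1/n).$$
Thus $\alpha\ge1-4/b$ for every $b$, and so $\alpha=1$. Finally, $z_0=0$ with positive probability. ∎
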